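# A Cubic Barrier for Aligning Strings with Separate Indel and Substitution Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(k_I,k_S)$-alignment of two strings uses at most $k_I$ insertions and deletions (*indels*) and at most $k_S$ substitutions. Goldenberg, Kociumaka, Krauthgamer, and Saha (ITCS 2023) decide whether one exists in $O(n+k_Sk_I^2)$ time, and they left a matching lower bound open. Their bound can be cubic, whereas any weighted sum of the two counts can be minimized in quadratic time. Is the extra factor necessary?

We show that it is necessary for combinatorial algorithms. Under the Combinatorial $k$-Clique Hypothesis, the bound $k_Sk_I^2$ admits no polynomial improvement for any polynomial relation between $k_I$ and $k_S$. We also prove unconditionally that every $(\min,+)$ dynamic program for the problem needs nearly cubic size, even over a four-letter alphabet. Both results follow from a reduction that maps $3m$-Clique on $B$ vertices to two strings of length $B^{m+O(1)}$. Its main ingredient is a way to simulate crossing wires in the planar alignment graph using a constant number of digits of the indel budget.

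## 1 Introduction

An alignment of two strings has two natural costs: its number of indels and its number of substitutions. The edit distance minimizes their sum, and the Hamming distance allows no indels. Goldenberg, Kociumaka, Krauthgamer, and Saha [GKKS23] studied two ways to interpolate between these measures. The first, $\mathtt{ED}_a$, charges $1$ per indel and $1/a$ per substitution. The second, the *$(k_I,k_S)$-alignment* problem, bounds the two counts separately. It is the decision version of Pareto-optimal alignment, which has been studied in computational biology [RST99, APL+13].

For $\mathtt{ED}_a$ with threshold $k$, they gave an $O(n+k\min(n,ak))$-time algorithm and a matching lower bound from Orthogonal Vectors, extending [BI18, BK15]. For $(k_I,k_S)$-alignment, they gave an $O(n+k_Sk_I^2)$-time algorithm and asked for a corresponding lower bound. To our knowledge, no superquadratic lower bound was known, even when both budgets are linear in $n$. *Is alignment with two budgets polynomially harder than edit distance?*

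The question has a geometric obstacle. Bicriteria shortest path has tight conditional lower bounds in general graphs with large weights [ABHS22]. The alignment graph, however, is planar and has unit weights. Two paths that cross can exchange their suffixes, and moving to a neighboring diagonal costs a single indel. The grid construction of Abboud and Dahlgaard [AD16] controls crossings through polynomially large edge weights, and simulating such weights would lose a polynomial factor.

### 1.1 Our Contribution

We answer the question for combinatorial algorithms. As usual, this informal term excludes algebraic methods such as fast matrix multiplication, and it includes the algorithm of [GKKS23]. The following hypothesis also underlies the cubic lower bounds for parsing and RNA folding [ABV18].

**Hypothesis 1.1 (Combinatorial $k$-Clique).** For every $k\ge3$ and $\epsilon>0$, no combinatorial algorithm detects a $k$-clique in a $B$-vertex graph in $O(B^{k-\epsilon})$ time.

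**Theorem 1.2.** *Fix $\epsilon>0$ and $\alpha,\beta\in(0,1]$ with $\max(\alpha,\beta)=1$. Under Hypothesis 1.1, no combinatorial algorithm solves the $(k_I,k_S)$-alignment problem in $O(n^{\alpha+2\beta-\epsilon})$ time on all instances with total length at most $n$, $k_S\le n^\alpha$, and $k_I\le n^\beta$. For $\alpha=\beta=1$, this holds over a four-letter alphabet.*

In comparison, $\mathtt{ED}_a$ can be computed combinatorially for *all* values of $a$ together in $O(n^{8/3})$ time [GBN94]. A single pair of budgets is thus conditionally harder than the whole weighted family.

Our second result needs no hypothesis. A *$(\min,+)$-circuit* has binary $\min$ and $+$ gates, and its inputs are variables and real constants. Such circuits model pure dynamic programming [Juk15]. Here, the variables are the mismatch indicators $\mathbb 1_{X[i]\ne Y[j]}$. The textbook recurrence computes $\mathtt{ED}_a$ with $O(n^2)$ gates. With an additional index counting indels, it minimizes substitutions under an indel budget with $O(n^3)$ gates.

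**Theorem 1.3.** *For every $\epsilon>0$, there are arbitrarily large $N$ and budgets $k_I$ with the following property. Every $(\min,+)$-circuit that, for all length-$N$ strings $X,Y$ over four letters, computes the minimum number of substitutions in an alignment with at most $k_I$ indels has at least $N^{3-\epsilon}$ gates.*

Both theorems rest on one reduction.

**Theorem 1.4.** *Fix integers $m\ge1$ and $t\ge0$. For every $B\ge 3m+t$, there are budgets $k_I,k_S$ and a length $N=O(B^{m+38})$ with the following property. In $O(N)$ time, one can compute these numbers, map a tuple $z\in[0..B)^t$ to a string $X(z)$, and map a graph $G$ on $[0..B)$ to a string $Y(G)$. Both strings belong to $\{0,1,2,\#\}^N$, and:*

1. *they have a $(k_I,k_S)$-alignment if and only if $G$ has a $3m$-clique whose vertices are all adjacent to all entries of $z$;*
2. *they never have a $(k_I,k_S-1)$-alignment;*
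3. *$X(z)$ contains no $0$, and each character of $Y(G)$ is either independent of $G$ or a fixed entry of its adjacency matrix.*

The reduction applies to all algorithms: an $O(n^\gamma)$-time alignment algorithm detects $k$-cliques in $B^{\gamma k/3+O(1)}$ time. We claim no lower bound against algebraic methods, and it remains open whether they achieve truly subcubic time. Several hypotheses about unrestricted algorithms, including the non-combinatorial $k$-Clique Hypothesis, were recently announced to be false through algebraic cancellation; see the overview in [RkW26].

### 1.2 Notation

We write $[i..j]$, $[i..j)$, $(i..j]$, and $(i..j)$ for integer intervals and $\bigodot$ for concatenation. An *alignment* of $X$ and $Y$ is a sequence of index *pairs* $(i,j)$ that increases strictly in both coordinates. A pair is a *match* if $X[i]=Y[j]$ and a substitution otherwise. Its *shift* is $j-i$. Unpaired characters are indels. An alignment *meets* $(\nu,\mu)$ if it has at least $\nu$ pairs and at least $\mu$ matches.

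**Fact 1.5.**

(a) *Let $0\le\mu\le\nu$, $k_I=|X|+|Y|-2\nu$, and $k_S=\nu-\mu$. A $(k_I,k_S)$-alignment exists if and only if some alignment meets $(\nu,\mu)$.*

(b) *Consider a chain of matches with shifts $s_1,\dots,s_r$. The least number of indels in an alignment containing it is the total variation of the sequence $0,s_1,\dots,s_r,|Y|-|X|$.*

*Proof.* (a) Every $(k_I,k_S)$-alignment meets $(\nu,\mu)$. Conversely, keep $\mu$ matches and any $\nu-\mu$ further pairs. (b) A gap of the chain with $x$ characters of $X$ and $y$ characters of $Y$ holds at most $\min(x,y)$ pairs, which leaves $|x-y|$ indels. ∎

### 1.3 Technical Overview

**Three coordinates.** View an alignment as a walk. Its *time* is the index in $X$, its *position* is the current shift, and its *charge* is the number of optional indels spent so far. Each coordinate has about $B^m$ values and can represent $m$ vertices. The two budgets together force the final charge to be close to a target. Section 2 gives a general simulation of such walks by strings. No rule of the walk can be enforced absolutely: the penalty for a violation is only proportional to its size.

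**From cliques to walks.** The walk chooses a tuple of $m$ vertices as its position and copies it into the charge. It then makes three passes. In each pass, it selects one of $B^m$ moments in time, checks that the tuple naming this moment is a clique fully adjacent to the current tuple, and adopts the new tuple as its position. At the end, the charge verifies that the walk has returned to its initial tuple.

A pass is a $B$-ary recursion of depth $m$. To enter or leave a recursive call, the walk must change one digit of its position and preserve all lower digits. Walks that make this change cross walks that stay in place, so each could continue as the other.

**Crossing with few bits.** We let the moving walks pause at geometrically increasing and then decreasing distances from the resting ones. At each pause, a moving walk *raises a flag*, which adds a weight to its charge. The weight is proportional to the scale of the pause, and the target requires each flag to be raised exactly once.

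All calls of one level in a pass share the same flags. Hence, there are only $O(m^2)$ flags, and their weights fit between the vertex digits of the charge with constant overhead. Sharing might allow a walk to raise different flags of one move on different occasions. We arrange that the first half of these flags can only be raised too early and the second half only too late. A price on the delay then rules out both possibilities. Section 3 gives the construction.

**Unequal budgets.** Section 4 combines many balanced instances into one. We use two compositions, one with few indels and one with few substitutions. They adapt the OR-composition of [GKKS23] and the alignment gadget of [BK15], respectively, to two budgets.

## 2 Simulating Walks with Strings

Fix a constant $d$, a loopless graph $G$ on $[0..B)$, and an even radix $Q\ge\max(B,4)$. A *position* is any integer $y$. Its *digits* $y[0],\dots,y[d-1]$ are the base-$Q$ digits of $y\bmod Q^d$, least significant first.

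A *rule* $(g,g',x,x',e)$, where $e\in[0..B)^2$, is *violated* by $y$ if $y[g]=x$, $y[g']=x'$, and $e$ is not an edge of $G$. Taking $e=(0,0)$ makes the rule independent of $G$. A *local set* is specified by a list of rules. It consists of the positions that violate none of them and have all digits below $Q/2$.

A *term* is an integer function of two digits $y[g],y[g']$, possibly with $g=g'$, whose absolute value is at most $Q^{\min(g,g')+6}$. Two points of a local set that differ in digit $g$ are more than $Q^g/2$ apart. Therefore, every term is $4Q^6$-Lipschitz on every local set.

**Definition 2.1.** A *course* is a sequence of *checkpoints* $i=1,\dots,L$. Checkpoint $i$ has:

- an integer *duration* $\tau_i\ge1$ and a *reach* $D_i\in[0..\tau_i]$, with $D_1>0$;
- a local set $W_i$ such that every point of $W_{i-1}$ is within distance $\tau_i$ of $W_i$, where $W_0=\{0\}$;
- a *price* $p_i$ and a *charge* $q_i$, each a sum of $3d$ terms bounded by $\tau_i$ in absolute value. Terms may be zero.

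A *run* is a sequence $y_0,\dots,y_L$ with $y_i\in W_i$. We set
$$\mathrm{price}=\sum_i p_i(y_i),\qquad \mathrm{charge}=\sum_i q_i(y_i),\qquad \mathrm{err}=\sum_i \mathrm{dist}\big(y_i-y_{i-1},[0..D_i]\big).$$

**Lemma 2.2.** *For every course and integers $p^*,q^*$, there are strings $X,Y$ of common length $N=O(Q^{30}\sum_i\tau_i)$ and integers $\nu,\mu$ such that:*

1. *A run with $\mathrm{err}=0$, $\mathrm{price}=p^*$, and $\mathrm{charge}=q^*$ yields an alignment with exactly $\nu$ pairs and exactly $\mu$ matches.*
2. *An alignment meeting $(\nu,\mu)$ yields a run with*
$$\mathrm{price}+Q^6\,\mathrm{err}+\tfrac12|\mathrm{charge}-q^*|\le p^*.\tag{1}$$
*The inequality is strict if the alignment has more than $\mu$ matches.*
3. *The numbers $N,\nu,\mu$ do not depend on $G$, the rules, or the terms. The string $X\in\{1,2,\#\}^N$ does not depend on $G$. The string $Y\in\{0,1,2\}^N$ does not depend on the rules or the terms, and each of its characters is a constant or an adjacency bit of $G$.*

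The rest of this section proves the lemma. Let $Z$ be a sufficiently large constant multiple of $Q^6$.

### 2.1 Blocks and Beats

A *key* is a tuple $(r,g,g',x_1,x_2,x_3,x_4,e)$ with $r\in[0..2Z)$, digit indices $g,g'$, digit values $x_1,\dots,x_4$, and $e\in[0..B)^2$. An integer $v$ *fits* this key if $v=2ZV+r$ and
$$(V[g],V[g-1],V[g'],V[g'-1])=(x_1,x_2,x_3,x_4),$$
where $V[-1]=0$.

Both strings consist of blocks of length $b=1+2\cdot(\text{number of keys})=O(Q^{12})$, indexed from $0$.

- Block $v$ of $Y$ is the character $2$ followed by two characters per key. These are $01$ if $v$ fits the key and its pair $e$ is not an edge, and $11$ otherwise.
- A *test block* of $X$ selects some keys. It is the character $2$ followed by $1\#$ for each selected key and $\#1$ for each other key.
- A *blank block* of $X$ is $\#^b$.

A *loss* is an unmatched $1$ or $2$ of $X$. A block of $X$ is *intact* if it contains no deletion and no insertion between two of its characters. An intact test block has a loss unless it is aligned with a single block $v$ of $Y$. In that case, it has one loss for each selected key that $v$ fits and whose pair is not an edge.

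The string $X$ is a sequence of *beats*, some of which are *slides*. Suppose that block $u$ of $X$ is preceded by $f$ slides and is aligned with block $v$ of $Y$. Define its position $y$ and *offset* $\xi\in[0..2Z)$ by
$$v-u+Zf=2Zy+\xi.\tag{2}$$

Keys can read these quantities. Write $v=2ZV+r$. The values $r,u,f$ determine $\xi$ and the integer $c=V-y$. Moreover,
$$(V[g]Q+V[g-1])-(c[g]Q+c[g-1])\equiv y[g]Q+y[g-1]+\delta\pmod{Q^2}$$
for a carry $\delta\in\{0,1\}$, where digits of index $-1$ are zero. Thus, the leading digit of the left-hand side modulo $Q^2$ equals $y[g]$ whenever $y[g-1]\ne Q-1$. In particular, all digits are read correctly if they are below $Q/2$. Otherwise, the lowest digit that is at least $Q/2$ is read correctly.

Consequently, a test block can require any condition on $\xi$, and it can require that $y$ belong to a given local set. If all digits of $y$ are below $Q/2$, it can also test any condition on $\xi$ and two digits.

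A *guard* is a sequence of $16bZ$ test blocks with the same requirement. There are three kinds of beats. In the last two, $A$ is a condition on two digits.

- A *slide* consists of $Z$ blank blocks.
- An *indel beat* is a guard followed by one blank block. The guard requires that $\xi=1$, or that $\xi=0$ and $y$ does not satisfy $A$.
- A *loss beat* consists of $4b$ test blocks. Each has a loss if $\xi\ne0$. If $\xi=0$, it has exactly one loss when $y$ satisfies $A$ and none otherwise.

We measure the number $I$ of indels in units of $b$ and the number $U$ of losses in units of $2b$. The *nominal cost* $(I,U)$ of a slide is $(Z,0)$. At a position satisfying $A$, the nominal cost of an indel beat is $(2,0)$ and that of a loss beat is $(0,2)$. At other positions, both have nominal cost $(0,0)$.

A *counter* for a term $\theta$ at checkpoint $i$ consists of $2\tau_i$ beats of one kind, with conditions $\theta(y)\ge j$ for $j\in(-\tau_i..\tau_i]$. Exactly $\theta(y)+\tau_i$ of these conditions hold at $y$.

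For each checkpoint $i$ in order, $X$ has $D_i$ slides followed by the *beats of checkpoint $i$*. These comprise an indel counter for each charge term, a loss counter for each negated charge term, and a loss counter for each price term. The string ends with $D=\sum_iD_i$ further slides.

Between any two consecutive beats, we put a guard called an *anchor*. It requires $\xi=0$, and it also requires $y\in W_i$ if it is adjacent to a beat of checkpoint $i$. We give $Y$ the same length as $X$. There are $O(\sum_i\tau_i)$ beats, each contributing $O(b^2Z)=O(Q^{30})$ characters.

If the beats of each checkpoint $i$ are evaluated at the position $y_i$ of a run, the total nominal cost is
$$\big(I_0+2\,\mathrm{charge},\ \ U_0+2\,\mathrm{price}-2\,\mathrm{charge}\big),\tag{3}$$
where the even integers $I_0,U_0$ do not depend on the run, the rules, or the terms. Set
$$I^*=I_0+2q^*,\qquad U^*=U_0+2p^*-2q^*,\qquad \nu=N-bI^*/2,$$
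and let $\mu$ be the number of $1$s and $2$s in $X$ minus $2bU^*$. An alignment meets $(\nu,\mu)$ exactly when $I\le I^*$ and $U\le U^*$. All test blocks have equally many $1$s, so part 3 follows.

### 2.2 From Runs to Alignments

In a slide, deleting its $Z$ blank blocks preserves $y$, whereas inserting $Z$ blocks increases $y$ by one. Thus, the $D_i$ slides before checkpoint $i$ can realize any error-free step. The last $D$ slides bring $y$ to $D$, which corresponds to shift zero by (2).

In an indel beat whose condition holds, we insert one block before the guard and delete the blank block after it. We make no other indels. Every beat then has its nominal cost and no anchor has a loss, so (3) gives part 1.

### 2.3 From Alignments to Runs

Fix an alignment with $I\le I^*$ and $U\le U^*$. A guard is *passed* if it has an intact block without losses, and *failed* otherwise. Each block of a failed guard contains an indel or a loss. Hence, the costs within a failed guard satisfy $I/4+U\ge4Z$.

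Cut the alignment once in each anchor: at the start of an intact loss-free block if there is one, and at the start of the anchor otherwise. Treat the two ends of the alignment as passed anchors. Each cut has a position, obtained from (2) by replacing $v-u$ with the current shift divided by $b$ and rounding $y$ down. Let $I_j,U_j$ be the costs between the cuts surrounding beat $j$, and let $\delta_j$ be the change in position. Then $|\delta_j|\le I_j/(2Z)+3/2$.

Call beat $j$ *clean* if $I_j<2Z$ and both its anchors, as well as its own guard if it has one, are passed. Call it *dirty* otherwise. Put
$$F_j=1+|\delta_j|\le \frac{I_j}{2Z}+\frac52,\qquad F=\sum_{j\text{ dirty}}F_j.$$

Clean beats behave as intended:

- In a clean slide, the shift changes by $2Z\delta_j-Z$ blocks. Hence, $\delta_j\in\{0,1\}$ and $I_j\ge Z$.
- In any other clean beat, $\delta_j=0$, and the shift stays less than $Z$ blocks away from its value at the cuts. Thus, offsets $0$ and $1$ can occur only at the position $y$ of the cuts. Suppose that $y$ satisfies $A$. An indel beat must then visit offset $1$, so $I_j\ge2$. In a loss beat, every intact block has a loss and at most $bI_j$ blocks are not intact, so $U_j\ge2-I_j/2$.

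Let $(I_j^\circ,U_j^\circ)$ be the nominal cost for slides and clean beats, and $(0,0)$ for all other beats. Denote the sums by $I^\circ,U^\circ$.

**Claim 2.3.** *For $\lambda\in\{\frac12,\frac32\}$, we have $\lambda I+U\ge\lambda I^\circ+U^\circ+ZF/8$.*

*Proof.* Consider the excess $\lambda(I_j-I_j^\circ)+U_j-U_j^\circ$ of beat $j$. For a clean beat, it is nonnegative. For a dirty beat with no failed guard, $I_j\ge2Z$, so the excess is at least $I_j/4\ge ZF_j/8$.

For each remaining beat, the excess is at least
$$I_j/2+U_j-3Z/2\ \ge\ ZF_j/8+(I_j/4+U_j-2Z).$$
Each failed guard lies between two consecutive cuts and affects at most two beats. Since it contributes at least $4Z$ to $I_j/4+U_j$, the expressions in parentheses have a nonnegative sum. ∎

We now extract a run. Let $\hat y_0=0$. Let $\hat y_i$ be the position at the first clean beat of checkpoint $i$. If there is no such beat, call the checkpoint *missed* and let $\hat y_i$ be the position at the cut before its first beat. The properties of clean beats give
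$$\sum_i x_i\le F,\qquad\text{where } x_i=\mathrm{dist}\big(\hat y_i-\hat y_{i-1},[0..D_i]\big).$$

If checkpoint $i$ is not missed, set $y_i=\hat y_i\in W_i$. The error of this step is at most $x_i+|y_{i-1}-\hat y_{i-1}|$. If it is missed, choose $y_i\in W_i$ within distance $\tau_i$ of $y_{i-1}$. This step has error at most $\tau_i$, and
$$|y_i-\hat y_i|\le|y_{i-1}-\hat y_{i-1}|+2\tau_i+x_i.$$
A missed checkpoint has at least $2\tau_i$ dirty beats. Therefore,
$$\mathrm{err}\le F+3\sum_{i\text{ missed}}\tau_i\le3F.$$

Next, we compare $(I^\circ,U^\circ)$ with (3). Let $F^{(i)}$ be the part of $F$ due to the beats of checkpoint $i$. All clean beats of this checkpoint have positions in $W_i$ within distance $F^{(i)}$ of $y_i$. By the Lipschitz bound, in each counter, at most $O(Q^6F^{(i)})$ clean beats evaluate their threshold condition differently than $y_i$ does. At most $F^{(i)}$ beats are dirty. Hence, $(I^\circ,U^\circ)$ differs from (3) by $O(Q^6F)$ in each coordinate.

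Combining this with Claim 2.3 and $\lambda I+U\le\lambda I^*+U^*$ gives, for both signs,
$$2\,\mathrm{price}\pm(\mathrm{charge}-q^*)+\big(Z/8-O(Q^6)\big)F\le2p^*.$$
By the choice of $Z$, the coefficient of $F$ is at least $6Q^6$, which proves (1). If there are more than $\mu$ matches, then $U<U^*$ and the inequality is strict. This completes the proof of Lemma 2.2. ∎

## 3 A Course for Detecting Cliques

Fix $m$, $G$, and $z$ as in Theorem 1.4. Set
$$d=m+1,\qquad M=6m(m+2),\qquad Q=100^{2M+1}B.$$

### 3.1 Construction

A *wire* is a position whose digits have the form
$$y[h]=2B\sigma_h+a_h,\qquad \sigma_h\in[1..15],\quad a_h\in[0..B),\quad a_0=0.$$
We call $\sigma_h$ its *slot* at level $h$ and $(a_1,\dots,a_m)$ its *data*. A wire is *resting* if all its slots are even. Adding $w_h=2BQ^h$ advances slot $\sigma_h$ by one. Every wire satisfies
$$y\bmod Q^{h+1}<Q^{h+1}/100\qquad\text{for all }h\in[0..m].\tag{4}$$

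**Transfers and flags.** For each *pass* $\kappa\in\{1,2,3\}$ and *level* $\ell\in[1..m]$, there are two *transfers*. The *entering* transfer has *source* $s=4\kappa-2$, and the *leaving* transfer has source $s=4\kappa$. A transfer is meant to change $\sigma_\ell$ from $s$ to $s+2$.

A transfer of level $\ell$ has one *flag* for each *stage* $i\in[-\ell..\ell]$. The *height* of this flag is $\ell-|i|$. There are $M$ flags in total. Number them $\phi=1,\dots,M$ by nondecreasing height $h(\phi)$, and set
$$\Gamma_\phi=100^\phi Q^{h(\phi)+5},\qquad \Delta_\phi=100^\phi\,\Gamma_\phi,\qquad p^*=\sum_\phi\Gamma_\phi,\qquad q^*=\sum_\phi\Delta_\phi.$$

**Calls.** Unless stated otherwise, a checkpoint allows all resting wires and has zero reach, price, and charge.

The course begins with a checkpoint of reach $Q^{m+1}$ and charge $(Q^5/B)\sum_ha_hQ^h$. It continues with one *call* of level $m$ for each of the three passes. It ends with a checkpoint of charge $-(Q^5/B)\sum_ha_hQ^h$.

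In pass $\kappa$, a call of level $\ell\ge1$ consists of $B$ *iterations* $j_\ell=0,\dots,B-1$. Each iteration comprises:

1. an *event* of the entering transfer, with *adjustment* $\eta=0$;
2. a call of level $\ell-1$;
3. an event of the leaving transfer for each adjustment $\eta\in(-B..B)$;
4. a *closing* checkpoint, which allows the resting wires with $\sigma_\ell\ne4\kappa$.

The events of a call, excluding those of nested calls, are numbered consecutively by $[0..2B^2)$.

A call of level $0$ is a single *leaf* checkpoint, named by the enclosing iterations $(j_1,\dots,j_m)$. It allows every resting wire with $\sigma_1\ne4\kappa$. It allows a resting wire with $\sigma_1=4\kappa$ exactly when each vertex $j_g$ is adjacent to all $j_{g'}$ with $g'\ne g$, to all of $a_1,\dots,a_m$, and to all entries of $z$.

**Events.** Consider an event with number $e$ and adjustment $\eta$, belonging to a transfer of level $\ell$ and source $s$. It has one checkpoint for each stage $i\in[-\ell..\ell]$, followed by a checkpoint $i=\ell+1$ that allows all resting wires. Checkpoint $i$ has reach $o_i-o_{i-1}$, where $o_{-\ell-1}=0$ and
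$$o_i=\begin{cases}w_{\ell+i}&\text{if }-\ell\le i<0,\\ w_\ell+\eta Q^\ell&\text{if }i=0,\\ 2w_\ell+\eta Q^\ell-w_{\ell-i}&\text{if }0<i\le\ell,\\ 2w_\ell+\eta Q^\ell&\text{if }i=\ell+1.\end{cases}$$
The first and last reaches equal $w_0$. A step between stages of heights $h$ and $h+1$, in either order, is a *crossing of height $h$*. Its reach is positive and at most $3BQ^{h+1}$.

Let stage $i$ have flag $\phi$ of height $h$. Its checkpoint allows all resting wires. It also allows the wires, said to *raise* $\phi$, that satisfy all of the following conditions:

- $\sigma_h$ is the only odd slot;
- $\sigma_g=4\kappa$ for all $g>\ell$;
- $\sigma_\ell=s+1+\operatorname{sgn}(i)$;
- $a_\ell=j_\ell$, if this is stage $0$ of a leaving transfer.

Raising $\phi$ incurs charge $\Delta_\phi$, *base price* $\Gamma_\phi$, and *timing price* $\operatorname{sgn}(i)\,e\,Q^{h+2}$.

Finally, consider a crossing of height $h$ and reach $D$, taken from $y$ to $y'$. Let $c,c'\in\{0,1\}$ indicate whether a flag is raised at its two ends, and let $\chi(y)=y\bmod Q^{h+2}$. We add the *crossing price*
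$$(2c-1)\chi(y)+\big[(1-2c')\chi(y')+c'D\big].\tag{5}$$
The first summand belongs to the earlier checkpoint and the bracket to the later one.

**Validity.** Give duration $Q^{\ell+6}$ to the checkpoints that belong directly to a call of level $\ell$, and duration $Q^{m+6}$ to the first and last checkpoints.

All conditions above are conjunctions of rules. Expanding $\chi$ by digits shows that every price and charge is a sum of at most $3d$ terms within the required bounds. Here, we use $\Delta_\phi\le Q^{h(\phi)+6}$ and the fact that digit $h(\phi)$ determines whether an allowed wire raises $\phi$.

At a checkpoint of level $\ell$, any wire allowed at the previous checkpoint can be turned into an allowed resting wire by changing only digits $0,\dots,\max(\ell,1)$. This gives the distance condition of Definition 2.1, which is immediate at the first and last checkpoints.

There are $3B^{m-\ell}$ calls of level $\ell$, each with $O(B^2)$ checkpoints of its own. Since $Q=O(B)$, the total duration is $O(B^{m+8})$.

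### 3.2 Cliques Yield Runs

**Lemma 3.1.** *Consider a crossing of height $h$ and reach $D$. If $c=c'$, its price is at least minus the error of this step. If that error is also zero, the price vanishes exactly when $y'-y=cD$. If $c\ne c'$, which we call a* slip, *the price is at least $-Q^{h+2}/50$.*

*Proof.* By (4), expression (5) is always at least $-Q^{h+2}/50$. Suppose that $c=c'$. If $\lfloor y/Q^{h+2}\rfloor\ne\lfloor y'/Q^{h+2}\rfloor$, then (4) shows that the error exceeds $Q^{h+2}/2$. Otherwise, the price is $y'-y$ for $c=0$ and $D-(y'-y)$ for $c=1$. ∎

**Lemma 3.2.** *If $G$ has a $3m$-clique adjacent to all entries of $z$, then some run has $\mathrm{err}=0$, $\mathrm{price}=p^*$, and $\mathrm{charge}=q^*$.*

*Proof.* Split the clique into $m$-tuples $J_1,J_2,J_3$. Start at the wire in $[0..Q^{m+1})$ with data $J_3$ and all slots equal to $2$.

In pass $\kappa$, follow the nested iterations named by $J_\kappa=(j_1,\dots,j_m)$. In each of them, take the entering event and the leaving event with $\eta=j_\ell-a_\ell$. To take an event from $y$ means to visit the positions $y+o_i$. Stay in place at all other times.

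Each event taken raises all flags of its transfer. The run has $\sigma_1=4\kappa$ at just one leaf of pass $\kappa$, namely $J_\kappa$, and its data there is the previous tuple. Hence, all positions visited are allowed.

Every flag is raised once. The timing prices of stages $i$ and $-i$ cancel, and all crossing prices vanish. The final data is $J_3$, so the first and last charges cancel as well. ∎

### 3.3 Runs Yield Cliques

Fix a run satisfying (1). We first show that its errors cannot disturb digits of a larger scale.

**Lemma 3.3.** *Suppose that $\ell\in[1..m]$ and $\mathrm{err}<Q^\ell$.*

(a) *Within a call of level $\ell$, including its nested calls, $\sigma_\ell$ never decreases.*

(b) *In pass $\kappa$, at most one call of level $\ell$ contains a checkpoint at which the run has $\sigma_g=4\kappa$ for all $g>\ell$.*

*Proof.* (a) All reaches within the call are at most $3BQ^\ell$. By (4), a step changing $\lfloor y/Q^{\ell+1}\rfloor$ would have error above $Q^\ell$. With this quotient fixed, decreasing $\sigma_\ell$ decreases $y$ by more than $BQ^\ell$, which is also impossible.

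(b) We use downward induction on $\ell$. Each pass has only one call of level $m$. For $\ell<m$, suppose that two such checkpoints lie in different calls of level $\ell$. By induction, they lie in the same call of level $\ell+1$. Both have $\sigma_{\ell+1}=4\kappa$, but a closing checkpoint between them forbids this value. This contradicts (a). ∎

Let $n_\phi$ be the number of times the run raises $\phi$. Call $\phi$ *bad* if $n_\phi\ne1$ or $\mathrm{err}\ge Q^{h(\phi)}$. Let $h^*$ be the largest height of a bad flag, or $-1$ if there is none.

Consider a transfer of level $\ell$ and a height $h\in(h^*..\ell)$. The two flags of this height and the flag of stage $0$ are each raised once. By Lemma 3.3(b), this happens in a single call. In order of stages, they require $\sigma_\ell=s$, $s+1$, and $s+2$. By Lemma 3.3(a), their event numbers therefore satisfy $e^-\le e^0\le e^+$. Call the two flags of height $h$ a *delayed pair* if $e^-<e^+$.

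**Lemma 3.4.** *The timing prices of flags of height above $h^*$, together with the prices of slips of height above $h^*$, have a nonnegative sum. The sum is positive if there is a delayed pair.*

*Proof.* The timing prices of a pair of height $h$ add up to $(e^+-e^-)Q^{h+2}$. This is at least $Q^{h+2}$ if the pair is delayed and zero otherwise. Stage $0$ has no timing price.

A slip of height above $h^*$ means that the flags of two adjacent stages are raised in different events. One of these events is not $e^0$, so one of the flags belongs to a delayed pair. Assign the slip to that pair.

A pair of height $h$ is adjacent to at most four steps of its transfer. Each such step of height above $h^*$ is a slip in at most two events. Thus, the pair receives at most eight slips, each of price at least $-Q^{h+2}/50$. ∎

**Lemma 3.5.** *No flag is bad.*

*Proof.* Suppose otherwise, and let $\psi$ be the largest bad flag, so that $h(\psi)=h^*$. We bound the prices that Lemma 3.4 does not cover.

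Crossings that are not slips contribute at least $-\mathrm{err}$ in total, by Lemma 3.1. Assign each slip of height at most $h^*$ to the flag raised at one of its ends. A raising of a flag $\phi$ with $h(\phi)\le h^*$ receives at most two slips. Together with its timing price, they contribute at least $-Q^{h(\phi)+4}$. Flags of height $h^*+1$ are raised once each, so the slips assigned to them contribute at least $-MQ^{h^*+2}$ in total.

We have $n_\phi=1$ for $\phi>\psi$, and $Q^{h(\phi)+4}\le\Gamma_\phi/2$ for all $\phi$. Consequently,
$$\mathrm{price}\ge\sum_{\phi>\psi}\Gamma_\phi+\frac12\sum_{\phi\le\psi}n_\phi\Gamma_\phi-2MQ^{h^*+4}-\mathrm{err}.$$
Substitute this into (1), using $2MQ^{h^*+4}\le\Gamma_\psi$ and $\sum_{\phi\le\psi}\Gamma_\phi\le2\Gamma_\psi$. We obtain
$$\sum_{\phi\le\psi}n_\phi\Gamma_\phi+Q^6\,\mathrm{err}+|\mathrm{charge}-q^*|\le6\Gamma_\psi.\tag{6}$$
In particular, $\mathrm{err}<Q^{h^*}$ and $n_\psi\le6$. Since $\psi$ is bad, it follows that $1\le|n_\psi-1|\le5$.

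Let $a$ and $a'$ be the data at the first and last checkpoints. Then
$$\mathrm{charge}-q^*=(n_\psi-1)\Delta_\psi+\sum_{\phi<\psi}(n_\phi-1)\Delta_\phi+\frac{Q^5}{B}\sum_{h=1}^m(a_h-a'_h)Q^h.\tag{7}$$
The data summands with $h>h^*$ are multiples of $\Lambda=Q^{h^*+6}/B\ge100\Delta_\psi$. Apart from $(n_\psi-1)\Delta_\psi$, everything else in (7) is small:

- the data summands with $h\le h^*$ total at most $Q^{h^*+5}\le0.01\Delta_\psi$ in absolute value;
- $\sum_{\phi<\psi}\Delta_\phi\le0.01\Delta_\psi$;
- $\sum_{\phi<\psi}n_\phi\Delta_\phi\le100^{\psi-1}\cdot6\Gamma_\psi=0.06\Delta_\psi$, by (6);
- $|\mathrm{charge}-q^*|\le0.06\Delta_\psi$, by (6).

Hence, $(n_\psi-1)\Delta_\psi$ is within $0.14\Delta_\psi$ of a multiple of $\Lambda$. This contradicts $1\le|n_\psi-1|\le5$. ∎

**Lemma 3.6.** *Inequality (1) holds with equality, and $G$ has a $3m$-clique adjacent to all entries of $z$.*

*Proof.* By Lemma 3.5, every flag is raised once. There are flags of height $0$, so $\mathrm{err}=0$. The base prices add up to $p^*$, and Lemmas 3.1 and 3.4 show that the other prices have a nonnegative sum. Thus, (1) is an equality, $\mathrm{charge}=q^*$, and no pair is delayed.

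All flags of a transfer are therefore raised in one event. There are no slips, and every crossing price is zero. By Lemma 3.1, the run moves by the full reach at each crossing of that event and stays in place at all other crossings. The same holds for the first and last step of every event. Indeed, their reach is $w_0$, so they move by $0$ or $w_0$, and the parity of $\sigma_0$ determines which.

It follows that, after the first checkpoint, the run moves only by taking one event per transfer. Taking an event changes $\sigma_\ell$ from $s$ to $s+2$. An entering event preserves the data, and a leaving event sets $a_\ell=j_\ell$. No other digit changes.

Consider pass $\kappa$. The closing checkpoints force its two events of level $\ell$ to lie in the same iteration. For $\ell>1$, its events of level $\ell-1$ require $\sigma_\ell=4\kappa$, so they lie in the nested call of that iteration. These iterations thus lead to one leaf $J_\kappa$.

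The run visits this leaf with $\sigma_1=4\kappa$ and with the data it had at the start of the pass. Hence, $J_\kappa$ is a clique adjacent to all vertices of that data and to all entries of $z$. The pass ends with data $J_\kappa$.

Finally, (7) gives $a=a'=J_3$. The cliques $J_1,J_2,J_3$ are therefore pairwise fully adjacent. Since $G$ has no loops, their $3m$ vertices are distinct. ∎

### 3.4 Proof of Theorem 1.4

Apply Lemma 2.2 to this course. The strings have length $O(Q^{30}B^{m+8})=O(B^{m+38})$, and each character can be generated with $O(1)$ arithmetic operations. The lists of rules do not depend on $G$, and $z$ affects only these lists. This gives $X(z)$, $Y(G)$, and part 3.

For the complete graph, Lemmas 3.2 and 2.2 give an alignment with exactly $\nu$ pairs and $\mu$ matches. Hence, $0\le\mu\le\nu\le N$. Set $k_I=2(N-\nu)$ and $k_S=\nu-\mu$. Part 1 follows from Fact 1.5(a) and Lemmas 2.2, 3.2, and 3.6.

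A $(k_I,k_S-1)$-alignment would meet $(\nu,\mu+1)$ and make (1) strict. Lemma 3.6 excludes this, which proves part 2. ∎

## 4 Lower Bounds for the $(k_I,k_S)$-Alignment Problem

### 4.1 Pure Dynamic Programming

We use the following theorem of Alon and Boppana [AB87]. For every fixed $k\ge3$, a monotone Boolean circuit detecting $k$-cliques in $B$-vertex graphs has size $\Omega(B^k/\log^kB)$.

*Proof of Theorem 1.3.* Apply Theorem 1.4 with $t=0$, and consider a $(\min,+)$-circuit for the resulting $N$ and $k_I$. Let $v(G)$ be the value of node $v$ on the strings built for $G$, and let $K$ be the complete graph.

By part 3 of Theorem 1.4, each input is a constant or one minus an adjacency bit. Thus, $v(G)\ge v(K)$ for every node. We compute the predicate $v(G)=v(K)$ with a monotone Boolean circuit:

- At an input, it is an adjacency bit or the constant true.
- At a $+$ gate, it is the AND of the predicates of the children.
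- At a $\min$ gate, it is the OR of the predicates of the children $u$ with $u(K)=v(K)$.

By parts 1 and 2, the output is always at least $k_S$, with equality exactly when $G$ has a $3m$-clique. The predicate at the output therefore detects $3m$-cliques. Hence, the circuit has $\Omega(B^{3m}/\log^{3m}B)$ gates. As $N=O(B^{m+38})$, this exceeds $N^{3-\epsilon}$ for sufficiently large $m$ and $B$. ∎

### 4.2 Few Indels

In the next two lemmas, all given strings have length $N$. A pair of them is *positive* if some alignment meets a common threshold $(\nu,\mu)$, where $0\le\mu\le\nu\le N$. A *marker* is a string of distinct fresh characters. The fresh characters $\sharp$ and $\flat$ will occur only in the first and the second output string, respectively. Let $H=10N$.

**Lemma 4.1.** *Given pairs $(X_i,Y_i)$ for $i\in[1..\ell]$, one can construct in $O(\ell N)$ time an instance of length $O(\ell N)$ with indel budget $O(N)$ whose answer is YES if and only if some pair is positive.*

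*Proof.* Rename characters so that different pairs use disjoint alphabets. Take markers $A_i,C_i$ of length $4H$ and $P_i,R_i$ of length $H$. Define
$$X=\bigodot_{i=1}^\ell\big(A_iP_iX_iR_iC_i\,\sharp^{2H}\big),\qquad Y=\Big(\bigodot_{i=1}^\ell A_i\,\flat^H P_iY_iR_i\,\flat^H C_i\Big)\flat^{2H}.$$
We ask for at most $2H+2(N-\nu)$ indels and at least $\mu'=4H(\ell+1)+2H+\mu$ matches. Fact 1.5(a) converts this to a pair of budgets.

Matches within $A_i$ have shift $0$, and matches within $C_i$ have shift $2H=|Y|-|X|$. Call all other matches *middle* matches. Their shifts lie in $(H-N..H+N)$, and those in $P_i$ and $R_i$ equal $H$.

If pair $i$ is positive, match $A_1,\dots,A_i,P_i$, align $X_i$ with $Y_i$, and match $R_i,C_i,\dots,C_\ell$. By Fact 1.5(b), this satisfies both requirements.

Conversely, in any feasible alignment, the shift decreases by at most $N$ in total. Hence, all $A$-matches precede all middle matches and $C$-matches, and all middle matches precede all $C$-matches. Without middle matches, there are at most $4H(\ell+1)<\mu'$ matches. If the middle matches span indices $i,\dots,i+r$, the number of matches is at most
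$$4H(\ell+1-r)+(r+1)(2H+N).$$
This is below $\mu'$ unless $r=0$.

Thus, index $i$ has at least $2H+\mu$ middle matches. At least $\mu$ of them are between $X_i$ and $Y_i$, and both $P_i$ and $R_i$ contain a match. At least $H$ indels precede the match in $P_i$, and at least $H$ follow the match in $R_i$. This leaves at most $2(N-\nu)$ indels between them. By Fact 1.5(b), pair $i$ is positive. ∎

### 4.3 Few Substitutions

**Lemma 4.2.** *Given $X_1,\dots,X_\ell$ and $Y_1,\dots,Y_\ell$, one can construct in $O(\ell N)$ time an instance of length $O(\ell N)$ with substitution budget $O(N)$ whose answer is YES if and only if some pair $(X_i,Y_j)$ is positive.*

*Proof.* Let $\lambda=2H+3N$ and $Y_{j+\ell}=Y_j$. Take markers $P,R$ of length $H$, a marker $T$ of length $\lambda$, and markers $S,S',O_j,O'_j$ of length $2\lambda$, where $j\in[1..2\ell]$. Define
$$X=O_1\cdots O_{2\ell}\cdot\bigodot_{i=1}^{\ell}\big(S\,T\,P\,X_i\,\sharp^{4N}R\,S'\big)\cdot O'_1\cdots O'_{2\ell},$$
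$$Y=\bigodot_{j=1}^{2\ell}\big(O'_j\,S\,P\,Y_j\,\flat^{4N}R\,T\,S'\,O_j\big).$$
Call the parenthesized factors *groups*. We ask for an alignment meeting $(\nu',\mu')$, where
$$\nu'=7\ell\lambda+4\lambda+N+\nu,\qquad \mu'=7\ell\lambda-3N+\mu.$$
The substitution budget is $\nu'-\mu'=O(N)$.

A *standard chain* pairs the groups of $X$ with $\ell$ consecutive groups $j_1,\dots,j_2$ of $Y$. It matches $S,T,S'$ in each pair of groups, $O_j$ for $j<j_1$, and $O'_j$ for $j>j_2$. It has $7\ell\lambda$ matches. Only two of its gaps are nonempty in both strings: the one before the first $S$ and the one after the last $S'$. Each holds $2\lambda$ pairs, so the chain extends to $7\ell\lambda+4\lambda$ pairs and no more.

To *activate* a pair of groups, replace its $T$-matches with $P$, $R$, and a chain of matches between $X_i$ and $Y_j$. Suppose that this chain has $\mu_0$ matches and that its largest extension within $X_i,Y_j$ has $\nu_0$ pairs. Activation then changes the number of matches by $\mu_0-3N$ and the maximum number of pairs by $N+\nu_0$. Every pair $(X_i,Y_j)$ occurs in some standard chain, so a positive pair yields an alignment meeting $(\nu',\mu')$.

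Conversely, fix an alignment meeting $(\nu',\mu')$. Call a match *inner* if it uses a group of $X$. There are inner matches, since the others number at most $4\ell\lambda$. Suppose that the inner matches span $w$ groups of $Y$. The other matches then number at most $2\lambda(2\ell-w)$.

Choose a character of $SS'$ with the largest number $c$ of matches, so that $c\le\min(\ell,w)$. Call a pair of groups $(i,j)$ *busy* if it shares a match outside $S$ and $S'$. A busy pair has at most $\lambda$ such matches, because matches in $T$ cross matches in $PX_iR$.

Distinct busy pairs have distinct sums $i+j$, which lie in an interval of $\ell+w-1$ integers. A match of the chosen character between groups $i$ and $j$ excludes the sum $i+j-1$ if the character is in $S$, and the sum $i+j+1$ if it is in $S'$. At most one excluded sum lies outside the interval. Hence, there are at most $\ell+w-c$ busy pairs, and the total number of matches is at most
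$$4\lambda c+\lambda(\ell+w-c)+2\lambda(2\ell-w)=7\ell\lambda-2\lambda(\ell-c)-\lambda(w-c).$$

As $\lambda>3N$, we must have $c=\ell=w$. The matches of the chosen character then confine all inner matches to the pairs of groups of one standard chain. A pair of groups with a match outside $S,T,S'$ loses at least $2N$ matches relative to that chain. Only $3N-\mu$ matches may be lost, so there is at most one such pair.

Every marker is longer than $3N$. Thus, the alignment has a match in each marker used by the standard chain, with that pair activated if it exists. By Fact 1.5(b), completing these markers does not change the maximum number of pairs. Without activation, this number is below $\nu'$. So one pair of groups is activated, with $\nu_0\ge\nu$ and $\mu_0\ge\mu$. The corresponding pair $(X_i,Y_j)$ is positive. ∎

### 4.4 Proof of Theorem 1.2

Suppose that the algorithm exists. For a large constant $m$, set
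$$\gamma=\min(\alpha,\beta),\qquad c=m+38,\qquad t=\lfloor c(1/\gamma-1)\rfloor.$$
Given a graph $G$ on $B$ vertices, list its at most $B^t$ cliques of size $t$. If there are none, answer NO.

If $\alpha=1$, let $k=3m+t$ and apply Lemma 4.1 to the pairs $(X(z),Y(G))$ over all $t$-cliques $z$. If also $\beta=1$, then $t=0$, and we use the four-letter instance of Theorem 1.4 directly.

If $\alpha<1$, let $k=3m+2t$. For a $t$-clique $z'$, let $G_{z'}$ retain only the edges within the common neighborhood of $z'$. Apply Lemma 4.2 to the strings $X(z)$ and $Y(G_{z'})$ over all $t$-cliques $z$ and $z'$.

In either case, the answer is YES if and only if $G$ has a $k$-clique. The instance has length $O(B^{c+t})$ and is built within the same time bound. Its indel budget in the first case, and its substitution budget in the second, is $O(B^c)$. Thus, it satisfies the required bounds for some $n=\Theta(B^{c/\gamma})$.

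In both cases, $(\alpha+2\beta)c/\gamma\le k+116$. We therefore detect $k$-cliques in time
$$O\big(B^{c+t}+B^{k+116-\epsilon c}\big).$$
For sufficiently large $m$, this is $O(B^{k-1})$. The reduction is combinatorial, so this contradicts Hypothesis 1.1. ∎

## References

- [AB87] N. Alon, R. B. Boppana. The monotone circuit complexity of Boolean functions. *Combinatorica*, 1987.
- [ABHS22] A. Abboud, K. Bringmann, D. Hermelin, D. Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. *ACM Trans. Algorithms*, 2022. arXiv:1704.04546.
- [ABV18] A. Abboud, A. Backurs, V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. *SIAM J. Comput.*, 2018.
- [AD16] A. Abboud, S. Dahlgaard. Popular conjectures as a barrier for dynamic planar graph algorithms. *FOCS*, 2016. arXiv:1605.03797.
- [APL+13] M. Abbasi, L. Paquete, A. Liefooghe, M. Pinheiro, P. Matias. Improvements on bicriteria pairwise sequence alignment: algorithms and applications. *Bioinformatics*, 2013.
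- [BI18] A. Backurs, P. Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). *SIAM J. Comput.*, 2018.
- [BK15] K. Bringmann, M. Künnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. *FOCS*, 2015.
- [GBN94] D. Gusfield, K. Balasubramanian, D. Naor. Parametric optimization of sequence alignment. *Algorithmica*, 1994.
- [GKKS23] E. Goldenberg, T. Kociumaka, R. Krauthgamer, B. Saha. An algorithmic bridge between Hamming and Levenshtein distances. *ITCS*, 2023. arXiv:2211.12496.
- [Juk15] S. Jukna. Lower bounds for tropical circuits and dynamic programs. *Theory Comput. Syst.*, 2015.
- [RkW26] Rectangular $k$-wise matrix multiplication, triangle listing, and unified fine-grained refutations. arXiv:2612.27091, 2026.
- [RST99] M. A. Roytberg, M. N. Semionenkov, O. Yu. Tabolina. Pareto-optimal alignment of biological sequences. *Biophysics*, 1999.
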